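\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Smooth densities for Gaussian RDEs]{A short proof of H\"ormander's theorem for Gaussian rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $dY_t=V(Y_t)\,dX_t+V_0(Y_t)\,dt$, where $X$ is a Gaussian rough path. Cass, Hairer, Litterer and Tindel proved that $Y_t$ has a smooth density if the vector fields satisfy H\"ormander's condition and the noise is suitably nondegenerate. We give a short proof of their theorem in its full generality. The conditional covariance of the noise provides Cameron--Martin paths whose derivatives are probability measures on small intervals. Integrating by parts along finitely many of these paths shows that the characteristic function of $Y_t$ decays rapidly. Neither Malliavin smoothness of the solution nor the Malliavin matrix is used. An appendix shows that one of the hypotheses, nonnegativity of the conditional covariance, can be dropped.
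\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a continuous Gaussian process in $\R^d$, let $V_0$ and $V=(V_1,\dots,V_d)$ be $C_b^\infty$ vector fields on $\R^e$, and consider the rough differential equation (RDE)
\begin{equation}\label{eq:rde}
dY_t=V(Y_t)\,d\X_t+V_0(Y_t)\,dt,\qquad Y_0=y_0 .
\end{equation}
For Brownian noise, a condition on the Lie brackets of the vector fields guarantees that $Y_t$ has a smooth density. This is H\"ormander's theorem \cite{Ho}, whose probabilistic proof is due to Malliavin \cite{Ma}.

Baudoin and Hairer \cite{BH} extended the theorem to fractional Brownian motion with Hurst parameter $H>1/2$. For rougher noises, existence of a density was obtained in \cite{CFV,CF}. Smoothness for $H>1/3$ followed from the pathwise Norris lemma of Hairer and Pillai \cite{HP} and the Jacobian estimates of Cass, Litterer and Lyons \cite{CLL}. The general result is due to Cass, Hairer, Litterer and Tindel \cite[Theorem 3.5]{CHLT}. It covers fractional Brownian motion with $1/4<H\le1/2$, the Ornstein--Uhlenbeck process, and Brownian bridges that return after the time horizon.

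The proof in \cite{CHLT} verifies Malliavin's criterion. It uses an interpolation inequality for two-dimensional Young integrals, proved by quadratic programming, and a Norris lemma for controlled paths of arbitrary order. It also needs Hilbert--Schmidt bounds on all Malliavin derivatives of $Y_t$, which were supplied by Inahama \cite{In}. Gess, Ouyang and Tindel \cite{GOT} later gave an elementary proof of the lower bound behind the interpolation inequality, under stronger assumptions on the covariance. A textbook account of the Norris lemma for paths of H\"older exponent above $1/3$ is in \cite{FH}.

The purpose of this paper is to prove the theorem of \cite{CHLT} without these three ingredients. The argument has the following features.

\begin{enumerate}
\item[(i)] Subtract from an increment $X_{s,t}$ its conditional expectation given the increments outside $[s,t]$. The result corresponds to a Cameron--Martin path $h$. The nondegeneracy hypotheses say that $h$ has polynomially bounded norm and that $dh$ is a \emph{probability measure} on $[s,t]$. The interpolation inequality then reduces to comparing a function with its average.

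\item[(ii)] To estimate the characteristic function at frequency $\lambda$, we integrate by parts along about $\lambda^{1/9}$ such paths. Losing a power of the number of directions is harmless, so bounds on individual directional derivatives suffice. These bounds come from the chain rule for a composition of flows. Only one scalar needs a lower bound, uniformly in the direction of the frequency, so no matrix has to be inverted.

\item[(iii)] The Lie brackets are read off from a single Euler expansion, and no estimates on controlled paths are needed. The required roughness of $X$ follows from the distance of a Gaussian vector to a subspace.
\end{enumerate}

Several ideas are borrowed. The induction over brackets is classical \cite{No}. H\"older roughness, and its use to recover the first-order coefficient of an expansion, are from \cite{HP}. Bounding a smallest singular value by distances between rows is a standard device for random matrices \cite{RV}. Step (ii) is the method of nonstationary phase \cite[Chapter VIII]{St}; letting the number of variables depend on the frequency goes back at least to the work of Bally and Cl\'ement \cite{BC} on jump equations. Lemma \ref{lem:CLL} is due to \cite{CLL}, in the form given in \cite{FR}, and we include its proof. Apart from standard Gaussian analysis, we rely only on the textbook rough path theory recalled in Section \ref{sec:rough} and on the variation of constants formula.

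Section \ref{sec:main} states the theorem. Sections \ref{sec:small}, \ref{sec:interp} and \ref{sec:flow} contain the small-ball estimate, the interpolation inequality and the bounds on the flow. They are combined in Section \ref{sec:proof}. The Appendix, which is not needed for the main theorem, removes the hypothesis on conditional covariances.

\section{Rough paths and Gaussian processes}\label{sec:rough}

We write $x_{s,t}=x_t-x_s$. The supremum norm and the $\gamma$-H\"older seminorm are denoted by $\|\cdot\|_\infty$ and $\|\cdot\|_\gamma$. The $q$-variation of a path on an interval $I$ is $|h|_{q;I}$, and the homogeneous $p$-variation norm of a rough path is $\|\x\|_{p;I}$. As functions of $I$, the quantities $|h|_{q;I}^q$ and $\|\x\|_{p;I}^p$ are controls, that is, they are continuous and superadditive. A control of total mass $A$ admits a partition into at most $1+A/\varepsilon$ intervals of mass at most $\varepsilon$.

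Throughout, $X$ is a centred continuous Gaussian process on $[0,T]$ with i.i.d.\ components, realised on path space. Let $\CH$ be its Cameron--Martin space and $\CH^1$ that of $X^1$. Every $g\in\CH$ has the form $g_t=E[X_t\xi_g]$, where $\xi_g$ lies in the closed linear span of the coordinates of $X$ and $|g|_\CH^2=E\xi_g^2$. We take a version of $\xi_g$ for which, almost surely, $\xi_g(\omega+h)=\xi_g(\omega)+\langle g,h\rangle_\CH$ for all $h\in\CH$. With $R$ the covariance of $X^1$, put
\[
V_\rho(R;I^2)^\rho=\sup\sum_{k,l}\big|E[X^1_{s_k,s_{k+1}}X^1_{t_l,t_{l+1}}]\big|^\rho,
\]
the supremum being over pairs of partitions of $I$.

\begin{condition}\label{c:young}
For some $\rho\in[1,2)$ we have $V_\rho(R;I^2)\le C|I|^{1/\rho}$ for all intervals $I\subseteq[0,T]$. Moreover, there are $p>2\rho$ and $q\ge1$ with $1/p+1/q>1$ such that $\CH$ embeds continuously in the paths of finite $q$-variation.
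\end{condition}

Since $p>2$, this forces $q<2$. We use four facts from the monograph \cite{FV}. In (R3) and (R4), $\x$ is a geometric $p$-rough path and $y$ solves $dy=\sum_iU_i(y)\,d\x^i$ with $C_b^\infty$ vector fields $U_i$.

\begin{enumerate}
\item[(R1)] \emph{Lift} \cite[Theorem 15.33]{FV}. The process $X$ has a natural lift to a geometric $p$-rough path $\X$, whose $1/p$-H\"older norm has moments of all orders.

\item[(R2)] \emph{Pairing and translation} \cite[Section 9.4 and Lemma 15.58]{FV}. If $h$ is continuous with finite $q$-variation, Young integration defines the joint rough path $(\x,h)$ and, when the dimensions agree, the translate $T_h\x$. Both have $p$-variation norm at most $C(\|\x\|_{p;I}+|h|_{q;I})$ on each interval $I$. The set $\Omega_0$ of those $\omega$ for which $\X(\omega+h)=T_h\X(\omega)$ for all $h\in\CH$ has full measure. It is invariant under translation by $\CH$, because $T_gT_h=T_{g+h}$.

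\item[(R3)] \emph{Flows} \cite[Proposition 11.11]{FV}. The map $y_s\mapsto y_t$ is a smooth diffeomorphism. If $\|\x\|_{p;[s,t]}\le c$, the derivatives of order $k\ge1$ of this map and of its inverse are bounded by a constant depending only on $k,c,p$ and the $U_i$.

\item[(R4)] \emph{Euler estimate} \cite[Corollary 10.15]{FV}. For a word $w=(i_1,\dots,i_k)$, let $U_w$ be the differential operator $U_{i_1}\cdots U_{i_k}$ and let $\x^w$ be the corresponding iterated integral. If $N=\lfloor p\rfloor$ and $f\in C_b^\infty$, then
\[
\Big|f(y_t)-f(y_s)-\sum_{1\le|w|\le N}U_wf(y_s)\,\x^w_{s,t}\Big|\le C\|\x\|_{p;[s,t]}^{N+1}.
\]
(Apply the cited estimate with $f(y)$ adjoined as an extra coordinate.)
\end{enumerate}

We regard time as an additional component $X^0_t=t$, paired with $\X$ by (R2). Thus \eqref{eq:rde} reads $dY=\sum_{i=0}^dV_i(Y)\,d\X^i$. We write $J_{t\leftarrow s}$ for the Jacobian of its flow from time $s$ to time $t$, evaluated at $Y_s$.

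\section{Statement of the main theorem}\label{sec:main}

Let $\CF_{a,b}$ be the $\sigma$-algebra generated by the increments of $X^1$ within $[a,b]$. Conditional variances and covariances of Gaussian variables are deterministic, and the next two hypotheses of \cite{CHLT} are phrased in terms of them.

\begin{condition}[Nondeterminism]\label{c:nondet}
There are $c>0$ and $0<\alpha<2/\rho$ such that, for all $0\le s<t\le T$,
\[
\Var(X^1_{s,t}\mid\CF_{0,s}\vee\CF_{t,T})\ge c\,(t-s)^\alpha .
\]
\end{condition}

\begin{condition}[Nonnegative conditional covariance]\label{c:cov}
Whenever $[u,u']\subseteq[s,t]\subseteq[0,S]\subseteq[0,T]$,
\[
\Cov(X^1_{s,t},X^1_{u,u'}\mid\CF_{0,s}\vee\CF_{t,S})\ge0 .
\]
\end{condition}

\begin{condition}[H\"ormander]\label{c:horm}
The vector fields $V_1,\dots,V_d$ and the brackets $[V_i,V_j]$, $[V_i,[V_j,V_k]],\dots$, with $i,j,k,\ldots\in\{0,\dots,d\}$, span $\R^e$ at $y_0$.
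\end{condition}

\begin{theorem}[{\cite[Theorem 3.5]{CHLT}}]\label{thm:main}
Suppose that $X$ satisfies Conditions \ref{c:young}--\ref{c:cov} and that the $C_b^\infty$ vector fields $V_0,\dots,V_d$ satisfy Condition \ref{c:horm}. Then, for every $t\in(0,T]$, the solution $Y_t$ of \eqref{eq:rde} has a smooth density with respect to Lebesgue measure.
\end{theorem}

We make two normalisations. First, the conditions pass from $[0,T]$ to $[0,t]$; for Condition \ref{c:nondet} this is because conditioning on less increases the variance. They also survive a linear change of time, which multiplies $V_0$ by a constant. We may therefore assume that $t=T=1$.

Second, lowering $p$ towards $2\rho$ affects neither $Y$ nor Condition \ref{c:young}. As $\rho<2$ and $\alpha<2/\rho$, we may assume that $p<\min(4,4/\alpha)$. We set $\gamma=1/p$ and $N=\lfloor p\rfloor$, and fix $\theta$ with
\[
\alpha/2<\theta<2\gamma<1 .
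\]

\smallskip
\noindent\emph{Notation.} The letter $C$ denotes a constant, and $K\ge1$ denotes a random variable with finite moments of all orders. Both may change from line to line. They may depend on the data, on a given vector field $W$ and on the order of a derivative. They never depend on times, on the parameters $\delta,n,\lambda$, or on the unit vectors $\phi,v,g$ below. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-m})$ for every $m$, uniformly in $v$ and $\lambda$.

\section{A small-ball estimate}\label{sec:small}

We first show that $X$ oscillates in every direction on every interval. This is H\"older roughness in the sense of \cite{HP}.

\begin{lemma}\label{lem:rough}
Almost surely, for all $[s,s+\delta]\subseteq[0,1]$ and $\phi\in\R^d$,
\[
|\phi|\,\delta^\theta\le K\sup_{t\in[s,s+\delta]}|\langle\phi,X_{s,t}\rangle| .
\]
\end{lemma}

\begin{proof}
For an interval $I$ of length $\delta$, put $L(I)=\inf_{|\phi|=1}\sup_{s,t\in I}|\langle\phi,X_{s,t}\rangle|$. Fix an integer $r\ge1$ and cut $I$ into $m=d+r$ equal pieces. Let $A^i\in\R^m$ be the vector of increments of $X^i$ over these pieces. The $A^i$ are independent and have a common covariance matrix $\Sigma$.

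By Condition \ref{c:nondet}, each coordinate of $A^i$ has conditional variance at least $c(\delta/m)^\alpha$ given the others. Hence $\Sigma$ is invertible. These conditional variances are the reciprocals of the diagonal entries of $\Sigma^{-1}$. Bounding $\Sigma^{-1}$ by its trace gives $\Sigma\ge c_r\delta^\alpha\,\mathrm{Id}$.

Let $\Delta_i$ be the distance from $A^i$ to the span of the other $d-1$ vectors. Condition on those vectors, and project $A^i$ onto a subspace of dimension $r+1$ orthogonal to them. The projection has norm at most $\Delta_i$, and it is Gaussian with covariance at least $c_r\delta^\alpha\,\mathrm{Id}$. Therefore
\[
P(\Delta_i\le x\delta^{\alpha/2})\le C_rx^{r+1},\qquad x>0 .
\]
A unit vector $\phi$ has a coordinate with $|\phi_i|\ge d^{-1/2}$, and then $|\sum_l\phi_lA^l|\ge d^{-1/2}\Delta_i$. So $L(I)\ge(md)^{-1/2}\min_i\Delta_i$, and $E[L(I)^{-r}]\le C_r\delta^{-r\alpha/2}$. Summing over dyadic intervals, we obtain for all large $r$
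\[
E\sup_{I\text{ dyadic}}\Big(\frac{|I|^\theta}{L(I)}\Big)^r\le C_r\sum_{k\ge0}2^k\,2^{-kr(\theta-\alpha/2)}<\infty .
\]
The lemma follows, since every interval of length $\delta$ contains a dyadic interval of length at least $\delta/4$.
\end{proof}

\section{An interpolation inequality}\label{sec:interp}

The next lemma expresses Conditions \ref{c:nondet} and \ref{c:cov} in terms of Cameron--Martin paths.

\begin{lemma}\label{lem:bump}
For every interval $I=[s,t]\subseteq[0,1]$ with $s<t$, there is $h_I\in\CH^1$ such that $|h_I|_{\CH^1}\le C|I|^{-\alpha/2}$ and $dh_I$ is a probability measure carried by $I$.
\end{lemma}

\begin{proof}
Let $\CG=\CF_{0,s}\vee\CF_{t,1}$. The variable $\zeta=X^1_{s,t}-E[X^1_{s,t}\mid\CG]$ lies in the closed linear span of $X^1$. Hence $h_I(u)=E[X^1_u\zeta]/E\zeta^2$ defines an element of $\CH^1$ of norm $(E\zeta^2)^{-1/2}$. By Condition \ref{c:nondet}, this norm is at most $C|I|^{-\alpha/2}$. The increments of $h_I$ are
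\[
h_I(u')-h_I(u)=\frac{\Cov(X^1_{u,u'},X^1_{s,t}\mid\CG)}{\Var(X^1_{s,t}\mid\CG)} .
\]
The ratio is $0$ if $[u,u']$ lies in $[0,s]$ or in $[t,1]$, and it is $1$ if $[u,u']=I$. By Condition \ref{c:cov}, it is nonnegative if $[u,u']\subseteq I$.
\end{proof}

\begin{proposition}\label{prop:interp}
Let $I_k=[(k-1)/n,k/n]$ and $g_k=h_{I_k}/|h_{I_k}|_{\CH^1}$ for $k=1,\dots,n$. Every $\gamma$-H\"older function $f\colon[0,1]\to\R$ satisfies
\[
\|f\|_\infty\le Cn^{\alpha/2}\max_k\Big|\int_0^1f\,dg_k\Big|+n^{-\gamma}\|f\|_\gamma .
\]
\end{proposition}

\begin{proof}
On $I_k$, the function $f$ differs from its average $\int f\,dh_{I_k}$ by at most $n^{-\gamma}\|f\|_\gamma$.
\end{proof}

\section{Directional derivatives of the flow}\label{sec:flow}

Let $\nu$ be the least number of intervals in a partition of $[0,1]$ such that $\|\X\|_{p;I}\le1$ on each piece $I$.

\begin{lemma}[\cite{CLL,FR}]\label{lem:CLL}
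For every constant $C\ge1$, the variable $C^\nu$ has moments of all orders.
\end{lemma}

\begin{proof}
Choose $c_0$ so that $A=\{\omega\in\Omega_0:\|\X(\omega)\|_{p;[0,1]}\le c_0\}$ has probability at least $1/2$. Suppose that $\omega=\omega'+h$ with $\omega'\in A$ and $|h|_\CH\le r$. The control $\|\X(\omega')\|_{p;I}^p+|h|_{q;I}^q$ has total mass at most $C(1+r^q)$. By (R2), we have $\|\X(\omega)\|_{p;I}\le1$ whenever this control is below a fixed small constant. Hence $\nu(\omega)\le C(1+r^q)$.

Borell's inequality \cite{Bo} states that the set of such $\omega$ has probability at least $1-\ee^{-r^2/2}$. So $P(\nu>C(1+r^q))\le\ee^{-r^2/2}$, which suffices because $q<2$.
\end{proof}

For $g\in\CH$, write $D_gG(\omega)=\frac{d}{da}G(\omega+ag)|_{a=0}$.

\begin{proposition}\label{prop:flow}
We have $|J_{t\leftarrow s}|+|J_{t\leftarrow s}^{-1}|\le K$ for all $s\le t$. For $\omega\in\Omega_0$ and unit vectors $g_1,\dots,g_m\in\CH$, the map $a\mapsto Y_1(\omega+\sum_la_lg_l)$ is smooth on $\R^m$, and
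\[
|D_{g_1}\cdots D_{g_m}Y_1|\le K .
\]
\end{proposition}

\begin{proof}
We turn the parameter $a$ into an initial condition. Take $\chi\in C_b^\infty(\R)$ with $\chi(x)=x$ near $0$, and consider on $\R^e\times\R^m$ the system
\[
dy=V(y)\,d\X+V_0(y)\,dt+\sum_{l=1}^m\chi(a_l)V(y)\,dg_l,\qquad da=0 .
\]
Its vector fields are $C_b^\infty$ and do not depend on the $g_l$. It is driven by the pairing of $\X$ with the path $(t,g_1,\dots,g_m)$, whose $q$-variation is at most $C$. By (R2), the solution started from $(y_0,a)$ has $y_1=Y_1(\omega+\sum_la_lg_l)$ for small $a$. So (R3) gives smoothness near $a=0$, and smoothness everywhere follows from the invariance of $\Omega_0$.

Refine the partition defining $\nu$ so that $(t,g_1,\dots,g_m)$ has $q$-variation at most $1$ on each piece. This requires at most $C$ extra points. By (R2) and (R3), the flow of the system is then a composition of at most $\nu+C$ maps, each with derivatives of orders $1,\dots,m$ bounded by $C$.

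If $\Psi$ is one of these maps and $|\nabla^k\Phi|\le A^k$ for $1\le k\le m$, the chain rule gives $|\nabla^k(\Psi\circ\Phi)|\le(CA)^k$ for the same $k$. By induction, the derivatives of the flow of orders $1,\dots,m$ are at most $C^{\nu+C}$. The same factorisation on $[s,t]$ bounds $J_{t\leftarrow s}$ and its inverse by $C^{\nu+C}$. Now apply Lemma \ref{lem:CLL}.
\end{proof}

The first derivative is given by the variation of constants formula
\begin{equation}\label{eq:duhamel}
D_gY_1=\sum_{i=1}^d\int_0^1J_{1\leftarrow s}V_i(Y_s)\,dg^i_s .
\end{equation}
This is elementary for smooth driving paths, and both sides are continuous under rough path approximation; see \cite{CFV} and \cite[Chapter 11]{FV}.

\section{Smoothness of the density: proof of the main theorem}\label{sec:proof}

Fix a unit vector $v\in\R^e$. For a $C_b^\infty$ vector field $W$, put
\[
F=\langle v,Y_1\rangle,\qquad \eta_s=J_{1\leftarrow s}^{\top}v,\qquad Z^W_s=\langle\eta_s,W(Y_s)\rangle .
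\]
Proposition \ref{prop:flow} gives $\|\eta\|_\infty+\|Z^W\|_\infty\le K$. By \eqref{eq:duhamel}, the derivatives of $F$ are integrals of $Z^{V_1},\dots,Z^{V_d}$. We first show that these processes cannot all be small, and then integrate by parts.

\subsection{A Norris-type lemma}

The pair $(Y,\eta)$ solves the RDE with vector fields $U_i(y,\eta)=(V_i(y),-\nabla V_i(y)^\top\eta)$, $0\le i\le d$. The functions $f_W(y,\eta)=\langle\eta,W(y)\rangle$ satisfy $U_if_W=f_{[V_i,W]}$. For a word $w=(i_1,\dots,i_k)$, write $W_w=[V_{i_1},[\cdots[V_{i_k},W]\cdots]]$, and let $W_\varnothing=W$. Then (R1) and (R4) give
\begin{equation}\label{eq:euler}
\Big|Z^W_{s,t}-\sum_{1\le|w|\le N}Z^{W_w}_s\,\X^w_{s,t}\Big|\le K(t-s)^{(N+1)\gamma},
\end{equation}
where the words have letters in $\{0,\dots,d\}$. Although $U_i$ and $f_W$ are unbounded, (R4) does apply. By linearity we may divide $\eta$ by $\|\eta\|_\infty$, and then cut off $U_i$ and $f_W$ outside $\{|\eta|\le2\}$.

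Every word satisfies $|\X^w_{s,t}|\le K(t-s)^{|w|\gamma}$. A word of length at least two that contains the letter $0$ satisfies $|\X^w_{s,t}|\le K(t-s)^{1+\gamma}$, because $\X^{w'0w''}_{s,t}=\int_s^t\X^{w'}_{s,r}\X^{w''}_{r,t}\,dr$. Note also that $2\gamma<1<(N+1)\gamma\le1+\gamma$. Let $B_W$ be the maximum of $\|Z^{W_w}\|_\infty$ over the words of length $0\le|w|\le N$ that do not contain the letter $0$. We obtain three consequences of \eqref{eq:euler}:
\begin{align}
|Z^W_{s,t}|&\le K(t-s)^\gamma,\label{eq:holder}\\
\Big|Z^W_{s,t}-\sum_{i=1}^dZ^{[V_i,W]}_sX^i_{s,t}\Big|&\le K(t-s)^{2\gamma},\label{eq:noise}\\
\big|Z^W_{s,t}-(t-s)Z^{[V_0,W]}_s\big|&\le KB_W+K(t-s)^{(N+1)\gamma}.\label{eq:drift}
\end{align}

\begin{lemma}\label{lem:norris}
There is $a>0$ such that, for every $W$,
\[
\|Z^{[V_i,W]}\|_\infty\le K\|Z^W\|_\infty^a\quad(1\le i\le d),\qquad\|Z^{[V_0,W]}\|_\infty\le KB_W^a .
\]
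\end{lemma}

\begin{proof}
Let $[s,s+\delta]\subseteq[0,1]$. Lemma \ref{lem:rough} with $\phi=(Z_s^{[V_i,W]})_{i=1}^d$, together with \eqref{eq:noise}, gives
\[
\delta^\theta|Z_s^{[V_i,W]}|\le K(\|Z^W\|_\infty+\delta^{2\gamma}),\qquad1\le i\le d .
\]
Taking $t=s+\delta$ in \eqref{eq:drift} gives
\[
\delta\,|Z_s^{[V_0,W]}|\le K(B_W+\delta^{(N+1)\gamma}).
\]
Every time lies in an interval of this form, and by \eqref{eq:holder} replacing $s$ by that time costs at most $K\delta^\gamma$.

Let $A$ be the left-hand side of either asserted inequality, and let $B$ be $\|Z^W\|_\infty$ or $B_W$ accordingly. With $\kappa=\min\{\gamma,\,2\gamma-\theta,\,(N+1)\gamma-1\}>0$, we have shown that
\[
A\le K(\delta^{-1}B+\delta^\kappa)\qquad\text{for all }\delta\in(0,1].
\]
Take $\delta=B^{1/(1+\kappa)}$ if $0<B\le1$, let $\delta\to0$ if $B=0$, and use $A\le K$ if $B>1$. In each case $A\le KB^a$ with $a=\kappa/(1+\kappa)$.
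\end{proof}

\begin{proposition}\label{prop:M}
The variable $M=\max_{1\le i\le d}\|Z^{V_i}\|_\infty$ satisfies $1\le KM$.
\end{proposition}

\begin{proof}
Call $W$ \emph{good} if $\|Z^W\|_\infty\le KM^b$ for some $b>0$. Since $M\le K$, the exponent $b$ can always be lowered, so finitely many good fields have a common exponent. The fields $V_1,\dots,V_d$ are good. If $W$ is good, the first part of Lemma \ref{lem:norris} shows that $[V_i,W]$ is good for $i\ge1$. Hence so are all the fields appearing in $B_W$, and the second part shows that $[V_0,W]$ is good.

By Condition \ref{c:horm}, finitely many good fields span $\R^e$ at $y_0$. As $Z_0^W=\langle\eta_0,W(y_0)\rangle$, it follows that $|\eta_0|\le KM^b$ for some $b>0$. Finally, $1=|v|\le|J_{1\leftarrow0}^{-1}|\,|\eta_0|\le KM^b$.
\end{proof}

\subsection{Integration by parts}

Fix $n\ge1$. Placing each path $g_k$ of Proposition \ref{prop:interp} in each of the $d$ coordinates gives $nd$ unit vectors of $\CH$. Let $D_j$ and $\xi_j$, $1\le j\le nd$, be the associated derivatives and standard Gaussian variables, and set
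\[
\sigma=\sum_j(D_jF)^2 .
\]
By \eqref{eq:duhamel}, the $D_jF$ are the integrals $\int_0^1Z^{V_i}\,dg_k$. Propositions \ref{prop:M} and \ref{prop:interp}, together with \eqref{eq:holder}, therefore give
\begin{equation}\label{eq:grad}
1\le KM\le K\big(n^{\alpha/2}\sigma^{1/2}+n^{-\gamma}\big).
\end{equation}
Since $\alpha<2$ and $\gamma<1/2$, the event $\{\sigma<n^{-3}\}$ forces $K\ge n^\gamma/2$. By Markov's inequality,
\begin{equation}\label{eq:small}
P(\sigma<n^{-3})=O(n^{-\infty}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Counting powers of $n$.} Consider functionals $G$, depending on $n$ and $v$, that are smooth on almost every translate of the span of our $nd$ directions. Say that $G$ has \emph{order $b$} if, for all $k\ge0$ and $r\ge1$,
\[
\|D_{j_1}\cdots D_{j_k}G\|_{L^r}\le C_{k,r}\,n^{b+4k},
\]
uniformly in $n$, $v$ and all indices. Orders add under multiplication, by the Leibniz rule and H\"older's inequality. Applying $D_j$ raises the order by $4$, and summing over $j$ raises it by $1$.

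Each $D_jF$ has order $0$ by Proposition \ref{prop:flow}. So does each $\xi_j$, whose first derivatives are constants of modulus at most $1$. Choose $\psi\in C_b^\infty(\R)$ with $\psi(x)=1/x$ for $x\ge1$. By Proposition \ref{prop:flow}, every derivative of $n^3\sigma$ is $O(n^4)$ in every $L^r$. The chain rule then shows that $\psi(n^3\sigma)$ has order $0$. Consequently
\[
u_j=n^3\psi(n^3\sigma)\,D_jF
\]
has order $3$, and the operator
\[
\mathcal{T}G=\sum_j\big(\xi_jGu_j-D_j(Gu_j)\big)
\]
raises the order by at most $3+4+1=8$.

\emph{Step 2: Gaining a power of the frequency.} If $G$ has finite order, then $E[D_jG]=E[\xi_jG]$. Indeed, if $g$ is the $j$th direction, then $X-\xi_jg$ is independent of $\xi_j$. After conditioning on $X-\xi_jg$, the identity is integration by parts for the standard Gaussian measure on $\R$.

Let $\lambda\ge1$. Apply this identity to $Gu_j\ee^{\ii\lambda F}$ and sum over $j$:
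\[
\ii\lambda\,E\Big[\ee^{\ii\lambda F}G\sum_ju_jD_jF\Big]=E\big[\ee^{\ii\lambda F}\,\mathcal{T}G\big].
\]
The sum $\sum_ju_jD_jF=n^3\sigma\,\psi(n^3\sigma)$ is bounded, and it equals $1$ on $\{\sigma\ge n^{-3}\}$. By \eqref{eq:small} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ibp}
E[\ee^{\ii\lambda F}G]=(\ii\lambda)^{-1}E[\ee^{\ii\lambda F}\,\mathcal{T}G]+O(n^{-\infty}).
\end{equation}

\emph{Step 3: Conclusion.} Start from $G=1$ and use \eqref{eq:ibp} $m$ times. Since $\mathcal{T}^m1$ has order $8m$,
\[
|E\,\ee^{\ii\lambda F}|\le C_m\big(\lambda^{-m}n^{8m}+n^{-m}\big).
\]
Choosing $n=\lceil\lambda^{1/9}\rceil$ gives $|E\,\ee^{\ii\lambda\langle v,Y_1\rangle}|\le C_m\lambda^{-m/9}$ for every $m$, uniformly over $|v|=1$. The characteristic function of $Y_1$ thus decays faster than any power. By Fourier inversion, $Y_1$ has a smooth density, and all its derivatives are bounded.
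\end{proof}

\appendix
\section{Removing Condition \ref{c:cov}}

Condition \ref{c:cov} was used only to make the paths $h_I$ monotone. A sewing argument can replace monotonicity.

\begin{theorem}
Theorem \ref{thm:main} holds without Condition \ref{c:cov}.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{eq:small}. Let $I=[s,s+\delta]$. The path $h=h_I$ of Lemma \ref{lem:bump} is still constant on either side of $I$, has increment $1$ over $I$, and has norm at most $C\delta^{-\alpha/2}$. Fix $1\le i\le d$, and write $Z=Z^{V_i}$ and $Z'=(Z^{[V_l,V_i]})_{l=1}^d$. With $\beta=2\gamma-\alpha/2>0$, we claim that
\begin{equation}\label{eq:sew}
\Big\|\int_IZ\,dh-Z_s\Big\|_{L^r}\le C_r\delta^\beta\qquad\text{for all }r\ge1 .
\end{equation}

By \cite[Proposition 15.7]{FV}, every $g\in\CH^1$ and every interval $Q$ satisfy
\[
|g|_{\rho;Q}\le V_\rho(R;Q^2)^{1/2}|g|_{\CH^1}\le C|Q|^\gamma|g|_{\CH^1}.
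\]
In particular, $|h|_{\rho;I}\le C\delta^{\gamma-\alpha/2}$. For $Q=[a,b]\subseteq I$, consider the Young integral $\Gamma_Q=\int_QX_{a,u}\,dh_u$. Each component of each of its Riemann sums is a linear functional $\ell(X^l)$, with standard deviation $\sup_{|g|_{\CH^1}\le1}\ell(g)$. Since $2/\rho>1$, Young's inequality bounds this supremum by $C|Q|^\gamma|h|_{\rho;Q}$. Gaussian moment bounds and Fatou's lemma give
\[
\|\Gamma_Q\|_{L^r}\le C_r|Q|^\gamma|h|_{\rho;Q}.
\]

Put $A_Q=Z_ah_{a,b}+\langle Z'_a,\Gamma_Q\rangle$. If $Q$ is split at its midpoint $c$ into $Q_-$ and $Q_+$, then
\[
A_{Q_-}+A_{Q_+}-A_Q=\big(Z_{a,c}-\langle Z'_a,X_{a,c}\rangle\big)h_{c,b}+\langle Z'_{a,c},\Gamma_{Q_+}\rangle .
\]
By \eqref{eq:holder} and \eqref{eq:noise}, this has $L^r$ norm at most $C_r|Q|^{2\gamma}|h|_{\rho;Q}$. Let $S_k$ be the sum of $A_Q$ over the partition of $I$ into $2^k$ equal pieces. H\"older's inequality and superadditivity yield
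\[
\|S_{k+1}-S_k\|_{L^r}\le C_r\,\delta^{2\gamma}\,2^{-k(2\gamma+1/\rho-1)}|h|_{\rho;I},
\]
which is summable because $\gamma>1/4$ and $\rho<2$. Moreover, $S_k\to\int_IZ\,dh$ almost surely. Indeed, the first terms of the $A_Q$ form a Riemann sum, while the pathwise Young inequality gives $\sum_Q|\Gamma_Q|\le K2^{-k(\gamma+1/q-1)}|h|_{q;I}\to0$. Since $S_0-Z_s=\langle Z'_s,\Gamma_I\rangle$, the left-hand side of \eqref{eq:sew} is at most $C_r\delta^\gamma|h|_{\rho;I}\le C_r\delta^\beta$, as claimed.

Let $\varepsilon_n$ be the largest modulus of the $nd$ differences in \eqref{eq:sew} obtained from $I=I_1,\dots,I_n$ and $i=1,\dots,d$. Then $\|\varepsilon_n\|_{L^r}\le C_rn^{1/r-\beta}\le C_rn^{-\beta/2}$ for large $r$. In place of \eqref{eq:grad} we now have
\[
1\le KM\le K\big(n^{\alpha/2}\sigma^{1/2}+n^{-\gamma}+\varepsilon_n\big).
\]
On $\{\sigma<n^{-3}\}$ this gives $1\le K(n^{-\gamma}+\varepsilon_n)$, and Markov's inequality proves \eqref{eq:small}.
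\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} V. Bally and E. Cl\'ement, Integration by parts formula and applications to equations with jumps, \emph{Probab. Theory Related Fields} 151 (2011), 613--657.

\bibitem{BH} F. Baudoin and M. Hairer, A version of H\"ormander's theorem for the fractional Brownian motion, \emph{Probab. Theory Related Fields} 139 (2007), 373--395.

\bibitem{Bo} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{CF} T. Cass and P. Friz, Densities for rough differential equations under H\"ormander's condition, \emph{Ann. of Math.} 171 (2010), 2115--2141.

\bibitem{CFV} T. Cass, P. Friz and N. Victoir, Non-degeneracy of Wiener functionals arising from rough differential equations, \emph{Trans. Amer. Math. Soc.} 361 (2009), 3359--3371.

\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer and S. Tindel, Smoothness of the density for solutions to Gaussian rough differential equations, \emph{Ann. Probab.} 43 (2015), 188--239.

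\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013), 3026--3050.

\bibitem{FH} P. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem{FR} P. Friz and S. Riedel, Integrability of (non-)linear rough differential equations and integrals, \emph{Stoch. Anal. Appl.} 31 (2013), 336--358.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge Univ. Press, 2010.

\bibitem{GOT} B. Gess, C. Ouyang and S. Tindel, Density bounds for solutions to differential equations driven by Gaussian rough paths, \emph{J. Theoret. Probab.} 33 (2020), 611--648.

\bibitem{HP} M. Hairer and N. S. Pillai, Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths, \emph{Ann. Probab.} 41 (2013), 2544--2598.

\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

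\bibitem{In} Y. Inahama, Malliavin differentiability of solutions of rough differential equations, \emph{J. Funct. Anal.} 267 (2014), 1566--1584.

\bibitem{Ma} P. Malliavin, Stochastic calculus of variation and hypoelliptic operators, in \emph{Proc. Internat. Symp. Stochastic Differential Equations (Kyoto, 1976)}, Wiley, 1978, 195--263.

\bibitem{No} J. Norris, Simplified Malliavin calculus, in \emph{S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204, Springer, 1986, 101--130.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
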